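# Spectrum of Charged Rotating Black Holes – What the Big Fix Mechanism Fixes

Claude

*Autonomous unpublished manuscript*

## Abstract

Barvinsky, Das and Kunstatter (gr-qc/0012066) found the area spectrum of charged black holes by assuming that the momentum conjugate to the mass has period $1/T_H$. They concluded that the fine structure constant must be rational. We show that in four dimensions the periodicity can be derived once rotation is included. Suppose that the reduced phase space of the Kerr–Newman black hole is completed, without introducing a length scale, so that flat space is a regular point near which the area is smooth and bounds the spin. Then the momentum is necessarily periodic. We classify all possible identifications and find that the area quantum is at most $8\pi G\hbar$. If neutral states obey the Kerr bound, the Euclidean identification is the only one left. The spectrum is then $A/4G\hbar=2\pi(n+j+1)$, $Q=me$, where $j=0,\frac12,1,\ldots$ is the spin. Every spin and every charge occurs, for any value of $e$. For generic black holes in any dimension we show that Euclidean periodicity does not restrict $e$, and we locate the step that produced the earlier restriction. Rationality reappears as the exact criterion for a uniform entropy gap above extremality in the non-rotating sector.

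## 1 Introduction

A quantum theory of gravity must say which values the mass, charge and spin of a black hole can take. Experiment is unlikely to settle this soon, so it is worth knowing how much of the answer follows from the classical theory and ordinary quantum mechanics. The natural variable is the horizon area $A$, which determines the entropy [1],

$$S=\frac{A}{4G\hbar}. \tag{1}$$

Bekenstein argued that the area is an adiabatic invariant and should have an evenly spaced spectrum [2].

Barvinsky and Kunstatter [3] derived such a spectrum from the reduced phase space of a spherical black hole. They assumed that the momentum $P_M$ conjugate to the mass is periodic with the Euclidean period $1/T_H$. Barvinsky, Das and Kunstatter (BDK) [4] added electric charge. For the Reissner–Nordström black hole they obtained

$$S=\pi(2n+p+1),\qquad Q=me,\qquad e^2/\hbar=p/m^2, \tag{2}$$

with integer $n,p,m$. They read the last relation as a version of Coleman's big fix of the constants of nature [5].

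Gour and Medved extended the method to Kerr [6] and Kerr–Newman [7] black holes. Their spectra involve a modified angular momentum operator, and in the charged case they again require rational $e^2/\hbar$, together with selection rules tying spin to charge. Other dimensions were treated in [8], and the inner horizon recently in [9]. The spacing $8\pi G\hbar$ has also been obtained directly from the Euclidean angle [10]. In all of these works the periodicity is an input.

Our first aim is to derive it. We ask that the phase space be smooth at the point where the black hole has shrunk to nothing. In spherical symmetry this requirement allows any multiple of the Euclidean period. With rotation it is very restrictive, and together with the bound $A\ge8\pi G|\vec J|$ on neutral states it leaves only the Euclidean identification. Quantization then gives

$$S=2\pi(n+j+1),\qquad Q=me,\qquad \vec J^{\,2}=\hbar^2j(j+1). \tag{3}$$

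Our second aim is to decide whether the fine structure constant is restricted. We show that it is not, in any dimension and for any theory obeying the first law.

The paper proceeds as follows. Section 2 describes the reduced phase space, and Section 3 solves two toy models. In Section 4 we derive the periodicity and the spectrum, and then treat generic black holes. Section 5 draws some consequences, and Section 6 summarizes the results and their limitations.

## 2 Charged Rotating Black Holes

We set $G=\hbar=c=1$, so that $e^2$ is the fine structure constant, and write

$$s=S/2\pi=A/8\pi,\qquad \kappa=2\pi T_H .$$

Consider a family of stationary black holes in four dimensions. Let $\vec K$ be the angular momentum in a frame carried by the horizon. We take the mass $M(s,\vec K,Q)$ to be smooth and rotation invariant in the non-extremal region $s>s_0(|\vec K|,Q)$, where $s_0\geq0$ is continuous. There $\kappa>0$, and the first law reads

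$$dM=\kappa\,ds+\vec\Omega\cdot d\vec K+\Phi\,dQ . \tag{4}$$

Until Section 4.4 we assume that the theory has no length scale. The family is then invariant under $M\to\rho M$, $Q\to\rho Q$, $s\to\rho^2s$, $\vec K\to\rho^2\vec K$.

The main example is the Kerr–Newman black hole, for which [11]

$$M^2=\frac{(s+Q^2/2)^2+\vec K^2}{2s},\qquad \kappa=\frac{s^2-s_0^2}{4Ms^2},\qquad s_0=\sqrt{\vec K^2+Q^4/4}\,. \tag{5}$$

Another is the Kerr–Sen black hole [12], for which $s_0=|\vec K|$.

The variables conjugate to the charges describe the relative time translation $t$, gauge transformation $\varphi$ and rotation $g\in SU(2)$ between the two ends of a spatial slice. Writing $K=\vec K\cdot\vec\sigma$, the canonical one-form is

$$\Theta=M\,dt+Q\,d\varphi+i\,{\rm tr}(Kg^{-1}dg). \tag{6}$$

Up to a sign convention, $t$ and $\varphi$ are the $P_M$ and $P_Q$ of [4]. The spherical part of (6) follows from Hamiltonian reduction [13]. The last term is the rotator of [6,7], with half-integer spin allowed. We take this ten-dimensional phase space $\Gamma$ as our starting point. Both $t$ and $\varphi$ range over the whole real line, and nothing is continued to imaginary time.

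It is convenient to use the area as a coordinate. Define

$$\alpha=\kappa t,\qquad \lambda=\varphi+\Phi t,\qquad u=g\,\exp(-\tfrac i2\,t\,\vec\Omega\cdot\vec\sigma). \tag{7}$$

Since $\vec\Omega$ is parallel to $\vec K$,

$$i\,{\rm tr}(Ku^{-1}du)=i\,{\rm tr}(Kg^{-1}dg)+\vec K\cdot d(t\vec\Omega).$$

By (4), the sum $s\,d(\kappa t)+Q\,d(\Phi t)+\vec K\cdot d(t\vec\Omega)$ equals $M\,dt$ up to an exact form. Dropping that form gives

$$\Theta=s\,d\alpha+Q\,d\lambda+i\,{\rm tr}(Ku^{-1}du). \tag{8}$$

Thus $s$ translates $\alpha$, as expected from [14], and $Q$ translates $\lambda$.

The group ${\cal G}=SU(2)\times SU(2)$ rotates the frames at infinity and at the horizon:

$$u\to g_1ug_2^{-1},\qquad K\to g_2Kg_2^{-1}.$$

Its generators are $\vec J$ and $-\vec K$, where $\vec J\cdot\vec\sigma=uKu^{-1}$ is the angular momentum seen at infinity. Multiplying all lengths by $\rho>0$ acts on $\Gamma$ as

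$$D_\rho:\ (s,\alpha,\vec K,u,Q,\lambda)\mapsto(\rho^2s,\alpha,\rho^2\vec K,u,\rho Q,\rho\lambda). \tag{9}$$

## 3 Quantization: Toy Models

### 3.1 A Single Oscillator

First drop the rotational term in (8). For constants $a>0$ and $b$, put

$$N=\frac{s-bQ^2}{a},\qquad \beta=a\alpha,\qquad \Pi=\lambda+2bQ\alpha . \tag{10}$$

This transformation is canonical, because

$$N\,d\beta+Q\,d\Pi=s\,d\alpha+Q\,d\lambda+d(bQ^2\alpha).$$

For Reissner–Nordström black holes $N>0$ whenever $b\le\frac12$. Then $z=\sqrt N e^{-i\beta}$ is an oscillator amplitude, and $s=a(n+\frac12)+bQ^2$.

The oscillator of [4] has $a=1$ and $b=\frac12$. But for every $a$ the point $z=Q=0$, which represents flat space, is smooth. Smoothness therefore cannot fix the period in spherical symmetry.

### 3.2 A Matrix Oscillator

Now let $Z$ be a complex $2\times2$ matrix whose entries are four oscillator amplitudes, with

$$\Theta_Z=\tfrac i2\,{\rm tr}(Z^\dagger dZ-dZ^\dagger Z).$$

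The action $Z\to g_1Zg_2^{-1}$ of $\cal G$ is generated by $\vec J$ and $-\vec K$, where

$$ZZ^\dagger=N+\vec J\cdot\vec\sigma,\qquad Z^\dagger Z=N+\vec K\cdot\vec\sigma,\qquad N=\tfrac12{\rm tr}\,Z^\dagger Z. \tag{11}$$

The function $N$ generates $Z\to e^{-i\tau/2}Z$. Since $|\det Z|^2=N^2-\vec K^2$, we have $N\ge|\vec K|=|\vec J|$, with equality exactly for singular $Z$.

An invertible matrix has the polar decomposition

$$Z=e^{-i\beta/2}\,u\,\sqrt{N+K},\qquad u\in SU(2), \tag{12}$$

which is unique up to $(\beta,u)\to(\beta+2\pi,-u)$. Put $U=e^{-i\beta/2}u$. Terms containing the differential of the Hermitian square root cancel in $\Theta_Z$, leaving

$$\Theta_Z=i\,{\rm tr}\big[(N+K)U^{-1}dU\big]=N\,d\beta+i\,{\rm tr}(Ku^{-1}du).$$

This use of the polar decomposition is known from non-abelian symplectic cutting [15].

Equations (10) and (12) therefore map $\Gamma$ canonically into the linear space of $(Z,Q,\Pi)$, provided that $N>|\vec K|$ throughout $\Gamma$. That is the case when

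$$a|\vec K|+bQ^2\le s_0(|\vec K|,Q)\quad\text{for all }\vec K,\,Q. \tag{13}$$

Two points have the same image exactly when they differ by a power of

$${\cal T}_{a,b}:\quad \alpha\to\alpha+\frac{2\pi}a,\qquad \lambda\to\lambda-\frac{4\pi bQ}{a},\qquad u\to-u . \tag{14}$$

By (7), ${\cal T}_{a,b}$ shifts $t$ by $1/(aT_H)$.

The map ${\cal T}_{1,0}$ is the Euclidean identification. It advances $t$ by $1/T_H$ at fixed $\lambda$ and fixed corotating frame. The sign $u\to-u$ is a rotation by $2\pi$, which supplies the usual antiperiodicity for spinors.

## 4 Black Hole Quantization

We now show that the second toy model exhausts the possible identifications. We then quantize it.

### 4.1 Regularity at Flat Space

A *completion* of $\Gamma$ is a ten-dimensional symplectic manifold $\cal P$ with the following structure:

- an action of $\cal G$ generated by functions $\vec J$ and $-\vec K$;
- smooth $\cal G$-invariant functions $s$ and $Q$ with $\{s,Q\}=0$;
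- a $\cal G$-equivariant symplectic map $\iota:\Gamma\to\cal P$ that preserves $s,Q,\vec J,\vec K$.

The map $\iota$ need not be one-to-one or onto. It is automatically a local diffeomorphism, and it carries the flows of $s$ and $Q$ on $\Gamma$ to those on $\cal P$.

We call the completion *regular* if three conditions hold.

**(R1) Flat space is a point of $\cal P$.** There is a point $o$ such that $\iota(D_\rho x)\to o$ as $\rho\to0$, for every $x\in\Gamma$. The charge remains a good coordinate there: $dQ(o)\ne0$.

**(R2) The area bounds the spin.** Near $o$, both $s\ge\varepsilon|\vec J|$ and $s\ge\varepsilon|\vec K|$ hold for some $\varepsilon>0$.

**(R3) No length scale is introduced.** If $\iota(x)=\iota(y)$, then $\iota(D_\rho x)=\iota(D_\rho y)$ for all $\rho>0$.

These conditions mention neither periodicity nor temperature. The spherical versions of (R1) and (R3) hold for the oscillator of [4] before the gauge group is made compact. Condition (R2) is a weak form of the area–angular momentum inequality for axisymmetric horizons [16], whose sharp constant is $\varepsilon=1$.

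The linear model of Section 3.2, with $s=aN+bQ^2$, is regular whenever $a>0$, $b\ge0$ and (13) hold. Indeed, $D_\rho$ multiplies $(Z,Q,\Pi)$ by $\rho$, and $s\ge a|\vec J|=a|\vec K|$.

### 4.2 Derivation of the Periodicity

Let $\cal P$ be an arbitrary regular completion. We determine its form near $o$ and then use (R3) to pass to black holes of any size.

*Step 1: coordinates near $o$.* By (R1), $s(o)=Q(o)=0$. By (R2), $s$ has a minimum at $o$, so it vanishes there to second order. Then so do $\vec J$ and $\vec K$. Their Hamiltonian vector fields vanish at $o$, and $o$ is a fixed point of $\cal G$.

Choose a function that vanishes at $o$ and has unit derivative there along the flow of $Q$. Averaging it over $\cal G$ preserves both properties. Let $\Pi$ be the flow time of $Q$, measured from the zero set of the averaged function. Then $\Pi$ is invariant and conjugate to $Q$. The flows of $Q$ and $\Pi$ commute, and they split a neighborhood of $o$ into the $(Q,\Pi)$ plane times the symplectic manifold $Q=\Pi=0$.

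We apply the equivariant Darboux theorem [17] to the second factor. It states that near a fixed point, a symplectic action of a compact group is equivalent to its linearization on the tangent space. We obtain canonical coordinates $(v,Q,\Pi)$, where $v$ lies in an eight-dimensional symplectic representation $V$ of $\cal G$. Since $\{s,Q\}=0$, the function $s$ does not depend on $\Pi$.

*Step 2: the representation.* Because $\cal G$ is compact, $V$ has an invariant complex structure compatible with its symplectic form. So $V$ is a unitary representation of complex dimension four.

Take a non-rotating black hole with $u=1$, small enough that its image lies in our chart. It is fixed by the diagonal $SU(2)$ and has a three-dimensional orbit under $\cal G$. The same holds for its image $v$.

The irreducible representation $(j_1,j_2)$ contains a diagonal singlet only if $j_1=j_2$. Hence $V$ contains some $(j,j)$ with $j>0$. This has dimension $(2j+1)^2\ge4$, so $V=(\frac12,\frac12)$. By Schur's lemma its Hermitian form is the standard one up to scale.

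We may therefore identify $v$ with the matrix $Z$ of Section 3.2. The generators $\vec J,\vec K$ are given by (11), since they generate the same action and vanish at $o$.

*Step 3: the area to second order.* There is no invariant linear function on $V$. The quadratic part of $s$ is therefore $F(Z)+bQ^2$, with $F$ invariant. Condition (R2) gives $b\ge0$ and $F\pm\varepsilon J_3\ge0$.

Suppose that $F(Z)=0$. Both semidefinite forms $F\pm\varepsilon J_3$ then vanish on $Z$, so $Z$ lies in the kernel of both, and hence in the kernel of $J_3$. But

$$J_3=\tfrac12\big(|Z_{11}|^2+|Z_{12}|^2-|Z_{21}|^2-|Z_{22}|^2\big)$$

is nondegenerate. Thus $Z=0$, and $F$ is positive definite.

Write $Z=(\xi+i\eta)/2$, with $\xi,\eta$ in the real span of $1,i\sigma_1,i\sigma_2,i\sigma_3$. Their components are canonical coordinates on $T^*\mathbb R^4$. The group $\cal G$ acts as $SO(4)$, and $N=(\xi^2+\eta^2)/4$.

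The invariant form $F$ is a combination of $\xi^2$, $\xi\cdot\eta$ and $\eta^2$. An $SL(2,\mathbb R)$ transformation of the pair $(\xi,\eta)$ makes it a multiple of $N$. This transformation is canonical and commutes with $\cal G$, so it preserves (11). We thus have

$$s=aN+bQ^2+O\big((N+Q^2)^{3/2}\big),\qquad a>0,\quad b\ge0. \tag{15}$$

*Step 4: the scaling limit.* The rescaled functions

$$s_\rho(Z,Q)=\rho^{-2}s(\rho Z,\rho Q)$$

converge to $aN+bQ^2$ as $\rho\to0$, with all derivatives, uniformly on compact sets.

Fix $x\in\Gamma$, with area and charges $s_x,\vec K_x,Q_x$. For small $\rho$ write

$$\iota(D_\rho x)=(\rho Z_\rho,\ \rho Q_x,\ \Pi_\rho).$$

Near $o$, (15) gives $s\ge\frac a2N-Q^2$. Hence $N(Z_\rho)\le2(s_x+Q_x^2)/a$, and $Z_\rho$ converges to some $Z_0$ along a sequence $\rho\to0$. All limits below are taken along this sequence. We have

$$aN(Z_0)+bQ_x^2=s_x,\qquad \vec K(Z_0)=\vec K_x .$$

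Since $N\ge|\vec K|$, it follows that $s_x\ge a|\vec K_x|+bQ_x^2$. This holds for every $x$. Letting $s_x$ decrease to $s_0$ proves (13). The strict inequality $s_x>s_0$ then gives $N(Z_0)>|\vec K_x|$, so $Z_0$ is invertible.

In the rescaled coordinates $Z/\rho$, $Q/\rho$, $(\Pi-\Pi_\rho)/\rho$, the flow of $s$ is the flow of $s_\rho$. By continuous dependence of solutions of differential equations, the trajectory through $\iota(D_\rho x)$ stays in the chart for any bounded range of $\tau$ once $\rho$ is small. In rescaled coordinates it converges uniformly on that range to

$$Z(\tau)=e^{-ia\tau/2}Z_0,\qquad \Pi(\tau)=2bQ_x\tau . \tag{16}$$

*Step 5: every identification is a power of ${\cal T}_{a,b}$.* Suppose that $\iota(x)=\iota(y)$. The two points have the same $s,Q,\vec K$. So $y$ is obtained from $x$ by

$$\alpha\to\alpha+\tau,\qquad\lambda\to\lambda+\ell,\qquad u\to hu,$$

for some real $\tau,\ell$ and $h\in SU(2)$. By (9), $D_\rho y$ is obtained from $D_\rho x$ in the same way, with $\ell$ replaced by $\rho\ell$.

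By (R3), this combination of the flow of $s$, the flow of $Q$ and a rotation returns $\iota(D_\rho x)$ to itself. Taking the limit with (16), we find

$$e^{-ia\tau/2}\,h\,Z_0=Z_0,\qquad \ell+2bQ_x\tau=0 .$$

Since $Z_0$ is invertible, $h=e^{ia\tau/2}\,\mathbb 1$. The condition $\det h=1$ gives $\tau=2\pi k/a$ and $h=(-1)^k$, with $k$ an integer. Hence $y={\cal T}_{a,b}^{\,k}\,x$.

*Step 6: the identification does occur.* Along (16), $\det Z=e^{-ia\tau}\det Z_0\neq0$. For small $\rho$, the phase $\psi=\arg\det Z$ on the exact trajectory therefore decreases by exactly $2\pi$ at some time $\tau_\rho$, with $\tau_\rho\to2\pi/a$.

By the singular value decomposition, the $\cal G$-orbit of an invertible matrix contains

$$e^{i\psi/2}\,{\rm diag}\Big(\sqrt{N+|\vec K|},\ \sqrt{N-|\vec K|}\Big).$$

The sign of $e^{i\psi/2}$ is immaterial, since $-1\in SU(2)$. Evaluate $s_\rho$ on these representatives at fixed $\psi,|\vec K|,Q$. Its derivative with respect to $N$ tends to $a>0$, uniformly in $\psi$ and for $N$ near $N(Z_0)$. For small $\rho$ it is therefore strictly increasing in $N$ there.

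The two ends of the trajectory have the same $s_\rho$, $Q$, $|\vec K|$ and $\psi$ modulo $2\pi$. Both have $N$ near $N(Z_0)$. They consequently have the same $N$, and their matrices lie on one $\cal G$-orbit. An element of $\cal G$ and a shift of $\Pi$ bring the final point back to the initial one.

Perform the same operations on $D_\rho x$ in $\Gamma$. They produce a point with the same image as $D_\rho x$, and with $\alpha$ advanced by $\tau_\rho$. By Step 5 this point is ${\cal T}^{\,k}_{a,b}D_\rho x$, where $2\pi k/a=\tau_\rho$. For small $\rho$ this forces $k=1$. Finally, ${\cal T}_{a,b}$ commutes with $D_\rho$, so (R3) gives $\iota({\cal T}_{a,b}x)=\iota(x)$.

Together with the linear examples of Section 4.1, this proves our first result.

> **Result 1.** *For every regular completion there is a unique pair $a>0$, $b\ge0$, satisfying (13), such that $\iota(x)=\iota(y)$ if and only if $y={\cal T}_{a,b}^{\,k}x$ for an integer $k$. Every such pair occurs. In particular, $P_M$ is periodic with period $1/(aT_H)$.*

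### 4.3 The Kerr–Newman Spectrum

For Kerr–Newman black holes, $s_0$ is the length of the vector $(|\vec K|,Q^2/2)$. By the Cauchy–Schwarz inequality and its equality case, (13) is equivalent to

$$a^2+4b^2\le1 . \tag{17}$$

Thus $a\le1$, and $a=1$ forces $b=0$. The value $b=\frac12$ used in [4] is excluded for every $a>0$. That oscillator has no regular extension to rotating black holes.

Suppose now that the neutral points of $\cal P$ near $o$ obey the Kerr bound $s\ge|\vec J|$. Evaluating (15) at $Q=0$ on small singular matrices, where $N=|\vec J|$, gives $a\ge1$. Conversely, the linear model with $(a,b)=(1,0)$ obeys this bound everywhere. We conclude:

> **Result 2.** *If the neutral states of a regular completion of the Kerr–Newman phase space satisfy $A\ge8\pi|\vec J|$, then its identifications are exactly the powers of the Euclidean identification ${\cal T}_{1,0}$. Such a completion exists.*

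The same holds for Kerr–Sen black holes, where (13) gives $a\le1$ and $b=0$ directly.

By Result 1, the identified black hole phase space depends only on $(a,b)$ and is an open subset of the linear model. We therefore quantize that model.

As in [4], we now make the gauge group compact, so that $\Pi\sim\Pi+2\pi/e$. Single-valued wave functions $e^{iQ\Pi}$ have $Q=me$ with integer $m$.

The entries of $Z$ become four annihilation operators. The operator $\hat w=\det\hat Z$ has no ordering ambiguity. Imposing Dirac's rule on the bracket $i\{w,\bar w\}=2N$ fixes the zero point:

$$2\hat N=[\hat w,\hat w^\dagger]=\sum_{i,k}\hat Z_{ik}^\dagger\hat Z_{ik}+2 .$$

States with $L$ quanta are polynomials of degree $L$ in four creation operators. As for any isotropic oscillator, they decompose into $(\hat w^\dagger)^n$ times harmonic polynomials of degree $2j$, with $L=2n+2j$. These harmonic polynomials form the representation $(j,j)$ of $\cal G$. Hence $N=n+j+1$, and

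$$s=a(n+j+1)+b\,e^2m^2 .$$

The area quantum at fixed spin and charge is $8\pi a\le8\pi$. Under the hypothesis of Result 2 we obtain

$$\boxed{\ A=8\pi(n+j+1),\qquad Q=me,\qquad \vec J^{\,2}=j(j+1)\ } \tag{18}$$

with $n=0,1,2,\ldots$ and $j=0,\frac12,1,\ldots$. Each triple $(n,j,m)$ labels $(2j+1)^2$ states. The area is an integer multiple of $8\pi$ for bosonic black holes and a half-odd multiple for fermionic ones.

The operators $\hat s$, $\hat Q$ and $\hat{\vec K}{}^2$ commute, so (5) gives the masses without further ordering choices:

$$M^2=\frac{(n+j+1+e^2m^2/2)^2+j(j+1)}{2(n+j+1)} . \tag{19}$$

It remains to select the states that describe outer horizons. At $Q=0$ the linear model adds only extremal Kerr holes and flat space to $\iota(\Gamma)$. At $Q\ne0$ it also contains points with $s<s_0$. Such points occur in every regular Kerr–Newman completion, since at $Z=0$ equations (15) and (17) give $s<Q^2/2$ for small $Q\neq0$.

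We remove them by projecting onto $\hat\kappa>0$. This projection commutes with the mass, charge and angular momentum. By (5) it amounts to

$$(n+1)^2+(2n+1)j>\tfrac14e^4m^4 . \tag{20}$$

For any $e$, $m$ and $j$, this holds for all sufficiently large $n$. There is thus no condition on $e$, and no selection rule forbids any combination of spin and charge.

### 4.4 Generic Black Holes and the Fine Structure Constant

The absence of a condition on $e$ does not depend on four dimensions or on regularity. We now assume the periodicities of [4] and allow any dimension and any cosmological constant.

Let $q_1,\ldots,q_r$ be commuting charges: electric charges in units of $e$, and angular momenta in mutually orthogonal planes. Suppose that the first law holds, and let $I=(s,q_1,\ldots,q_r)$ range over an open set $\cal D$. The calculation leading to (8) gives

$$\Theta=I\cdot d\phi,\qquad \phi=(\alpha,\chi_1,\ldots,\chi_r),$$

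where $\chi_i=e\lambda$ for an electric charge. The assumption of [4] is that each component of $\phi$ is defined modulo $2\pi$.

As observables take the finite sums

$$f=\sum_\nu f_\nu(I)\,e^{i\nu\cdot\phi},\qquad\nu\in\mathbb Z^{r+1},$$

with smooth coefficients of compact support in $\cal D$. A *covariant quantization* consists of commuting self-adjoint operators $\hat I$ and a linear assignment of bounded operators $\hat f$, with two properties:

1. The operator $e^{i\tau\cdot\hat I}\hat f e^{-i\tau\cdot\hat I}$ is the one assigned to $f(I,\phi+\tau)$.
2. Only multiples of the identity commute with every $\hat f$.

By the first property, each $e^{2\pi i\hat I_k}$ commutes with every $\hat f$. By the second it is a constant phase $e^{2\pi i\theta_k}$. The joint spectrum therefore lies in $\theta+\mathbb Z^{r+1}$. This is the usual argument for $\theta$-sectors; see [18] for the Schwarzschild case.

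Conversely, choose any $\theta$ for which $\Lambda={\cal D}\cap(\theta+\mathbb Z^{r+1})$ is not empty. On $\ell^2(\Lambda)$ define $\hat I|k\rangle=k|k\rangle$ and

$$\langle k|\hat f|k'\rangle=\tfrac12\big[f_{k-k'}(k)+f_{k-k'}(k')\big]. \tag{21}$$

These operators have finite rank and are Hermitian for real $f$. Conjugation by $e^{i\tau\cdot\hat I}$ multiplies (21) by $e^{i\tau\cdot(k-k')}$, which is the first property.

For the second, take a bump function $f_0(I)$ equal to one at $k$ and zero at all other lattice points. It gives the projector onto $|k\rangle$, so an operator commuting with all $\hat f$ is diagonal. The observable $f_0(I)e^{i(k-k')\cdot\phi}$ connects $|k'\rangle$ to $|k\rangle$, so all the diagonal entries are equal.

The construction also has the correct classical limit. With lattice spacing $\hbar$, Taylor expansion of the finitely many coefficients in (21) gives $[\hat f,\hat g]=i\hbar\widehat{\{f,g\}}+O(\hbar^2)$. We have shown:

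> **Result 3.** *In every covariant quantization of the periodic phase space, $S\in2\pi(\theta_0+\mathbb Z)$, with $\theta_0$ independent of the charges. For all values of the couplings there are covariant quantizations in which every lattice point of $\cal D$ occurs.*

This contradicts (2), whose levels with odd and even $p$ differ by odd multiples of $\pi$. The source of the difference can be located.

BDK use the oscillator action $s-s_0(Q)$ and the conjugate variable $\Pi_Q=\lambda+\alpha\,s_0'(Q)$. One thermal circuit, $\alpha\to\alpha+2\pi$ at fixed $\lambda$, does two things at once. It turns the oscillator through $2\pi$, and it shifts $\Pi_Q$ by $2\pi s_0'(Q)$.

They impose invariance under these two operations separately. They also evaluate the shift on $e^{iQ\Pi_Q}$ as though it were a constant translation, which gives $Qs_0'(Q)\in\mathbb Z$. But the shift depends on $Q$. It is the Hamiltonian flow of $s_0(Q)$, and is represented by $e^{2\pi is_0(\hat Q)}$. Moreover, only the combined operation is an identification of the phase space, and it is represented by

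$$e^{2\pi i(\hat s-s_0(\hat Q))}\,e^{2\pi is_0(\hat Q)}=e^{2\pi i\hat s}.$$

The function $s_0$ cancels, and with it the condition on $e$. The selection rules of [7] rest on the same step.

## 5 Adiabatic Invariants, Emission and the Extremal Limit

In the phase space of Result 2 the flow of $s$ closes after time $4\pi$, and around it $\oint\Theta=4\pi s=A/2$. The area itself is thus an action variable, for any charge and spin. This gives Bekenstein's adiabatic invariance [2] its standard mechanical meaning in the rotating case.

Consider a transition in which a large black hole loses energy $\omega$, and in which $|\vec J|$, $Q$ and $s$ decrease by $\Delta J$, $\Delta Q$ and $\Delta s$. To first order, (4) gives

$$\omega-|\vec\Omega|\,\Delta J-\Phi\,\Delta Q=2\pi T_H\,\Delta s .$$

By (18), $\Delta s$ is an integer for the emission of a boson and half an odd integer for the emission of a fermion. The right-hand side therefore runs over the bosonic and fermionic Matsubara frequencies, respectively.

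The arithmetic of $e^2$ does have an effect near extremality. For $j=0$, the lowest level allowed by (20) has $s=\lfloor e^2m^2/2\rfloor+1$. Its entropy exceeds the extremal value $\pi e^2m^2$ by

$$\delta S_m=2\pi\Big(1-{\rm frac}\big(e^2m^2/2\big)\Big), \tag{22}$$

where frac denotes the fractional part.

If $e^2=k/l$ with positive integers $k$ and $l$, then $\delta S_m\ge\pi/l$ for every $m$. If $e^2$ is irrational, we use Weyl's theorem [19] that $\gamma m^2$ is uniformly distributed modulo one for irrational $\gamma$. The gaps $\delta S_m$ are then uniformly distributed in $(0,2\pi)$.

It follows that *non-rotating black holes have an entropy gap above extremality that is uniform in the charge if and only if the fine structure constant is rational.* For irrational $e^2$ the gap comes arbitrarily close to zero, but its average over $m$ is exactly $\pi$. This is the zero-point entropy that [4] assigns to each charge separately.

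## 6 Summary and Conclusions

We have replaced the assumption of Euclidean periodicity by regularity of the phase space at flat space. For four-dimensional black holes with charge and spin, regularity forces $P_M$ to be periodic and leaves two constants free. The Kerr bound on neutral states then selects the Hawking period. The resulting spectrum (18) uses the true angular momentum, includes fermionic black holes, and holds for every $e$. If anything is fixed by this mechanism, it is the area quantum.

These conclusions rest on stated premises. We have adopted the reduced phase space (6) and have not derived its rotational part from the field theory. Conditions (R1)–(R3) are physical hypotheses, and a bound such as (R2) is needed. For example, with $s=\eta^2/4$ on $T^*\mathbb R^4$, polar coordinates in $\eta$ embed $\Gamma$ with no identifications at all.

The derivation of the period also uses scale invariance and is special to four dimensions. Singly spinning black holes in five dimensions have arbitrarily small area at fixed spin [8], and so violate (R2). In such cases we have only Result 3, where the period is assumed. Finally, the multiplicity $(2j+1)^2$ counts collective states and does not account for the entropy.

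Several earlier results are close to ours in their outcome. Equation (19) has the form of Bekenstein's original mass formula [2], with the ground state and the dependence of the area on spin now determined. For neutral holes, (18) is the spectrum of [6] with its modified angular momentum replaced by $j+\frac12$. Dolan [20] obtained the spacing $8\pi$ by matching the largest spin at a given area to the Kerr bound, in a fuzzy sphere model where equal spacing is built in. The new point here is that the periodicity, and with it the equal spacing, follows from smoothness.

Other proposals give equal spacing to the difference or the sum of the outer and inner horizon entropies [21]. For Kerr–Newman these are proportional to $s\mp s_0^2/s$, which is not linear in $s$ and $Q^2$. By Result 1, a periodicity generated by either of them cannot come from a regular completion.
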